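\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dgh}{d_\mathcal{GH}}
\newcommand{\dgws}[1]{d_{\mathcal{GW},{#1}}^\mathrm{S}}
\newcommand{\dW}[1]{d_{\mathcal{W},{#1}}}
\newcommand{\dH}{d_\mathcal{H}}
\newcommand{\ms}{\mathcal{M}}
\newcommand{\ws}{\mathcal{M}^w}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
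\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Characterization of realizable families of compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\'emoli and Wan proved that the spaces along a Gromov-Hausdorff geodesic can be placed in one compact space so that their Hausdorff distances equal their Gromov-Hausdorff distances. We determine all compact metric spaces $T$ that can replace the interval in this theorem. They are the compact subsets of $\R$-trees that contain the median of any three of their points. For every other compact $T$ we identify the exact factor by which distances may have to be stretched. For $n$ spaces the worst factor is $n-1$, and two conjectures of M\'emoli and Wan on triples of spaces are false.

For Sturm's Gromov-Wasserstein distance $\dgws p$, we show that a Lipschitz family over a tree is realizable in a compact space if and only if its underlying metric spaces form a precompact set. We also settle the third conjecture of M\'emoli and Wan. For $p>1$ every $\dgws p$ geodesic is Wasserstein-realizable and Hausdorff-bounded, while for $p=1$ some geodesic is not Wasserstein-realizable.
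\end{abstract}

\tableofcontents

\section{Introduction}

The Gromov-Hausdorff distance compares two compact metric spaces by placing them in a third one:
\[\dgh(X,Y)\coloneqq\inf \dH^Z(X,Y).\]
Here $\dH^Z$ is the Hausdorff distance, and the infimum runs over all isometric embeddings of $X$ and $Y$ into a common metric space $Z$. This is a metric on the set $\ms$ of isometry classes of nonempty compact metric spaces \cite{BBI}.

Suppose that the spaces also carry Borel probability measures of full support. Using the $\ell^p$-Wasserstein distance $\dW p^Z$ between these measures instead of $\dH^Z$, for $p\in[1,\infty]$, one obtains Sturm's Gromov-Wasserstein distance $\dgws p$ \cite{Stu06,Stu12}. It is a metric on the set $\ws$ of isomorphism classes of such metric measure spaces.

In both definitions the ambient space is chosen anew for each pair. This paper determines when a single ambient space can serve a whole family.

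\subsection{Realizability of geodesics in $(\ms,\dgh)$ and $(\ws,\dgws p)$}

Ivanov and Tuzhilin \cite{IT} found a common ambient space for the members of a straight-line geodesic in $\ms$. M\'emoli and Wan \cite[Theorem 1]{MW} then proved that every geodesic in $\ms$ is \emph{Hausdorff-realizable}: its members embed into one compact space in which $\dH=\dgh$ for all pairs. They deduced that optimal correspondences along a geodesic can be chosen consistently \cite[Theorem 4]{MW}. They conjectured that both statements remain true for an arbitrary triple of compact spaces \cite[Conjectures 2 and 3]{MW}.

A geodesic $(X_t,\mu_t)_{t\in[0,1]}$ in $(\ws,\dgws p)$ is \emph{Wasserstein-realizable} if its members embed into one compact space in which $\dW p=\dgws p$ for all pairs. By \cite[Theorem 2]{MW}, this holds for $p<\infty$ when the geodesic is \emph{Hausdorff-bounded}. The latter means that there is an increasing $f:[0,\infty)\to[0,\infty)$, vanishing and continuous at $0$, with
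\[\dH^Z(X_s,X_t)\le f\big(\dW p^Z(\mu_s,\mu_t)\big)\]
for all $s,t$ and all isometric embeddings of $X_s,X_t$ into any $Z$. Conjecture 1 of \cite{MW} asserts that every geodesic is Hausdorff-bounded for $1<p<\infty$, and Wasserstein-realizable for $1\le p<\infty$.

More recently, the realization theorem for geodesics was carried over to a variant of $\dgh$ for trees \cite[Theorem 6.21]{Arb}. Bauer, M\'emoli, Needham and Nishino \cite{BMNN} characterized geodesics for the Gromov-Wasserstein distances defined by distortion of couplings, which differ from $\dgws p$. Fukano \cite{Fuk} proved that every compact metric space embeds isometrically into $\ms$, so the realization problem makes sense for compact families of every shape. To our knowledge, the three conjectures of \cite{MW} have remained open.

\subsection{Our results}

\paragraph{Realizable families.} Let $T$ be a metric space and $L\ge1$. An \emph{$L$-realization} of a map $T\to\ms$, $t\mapsto X_t$, consists of a metric space $Z$ and isometric embeddings $X_t\hookrightarrow Z$ such that
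\[\dH^Z(X_s,X_t)\le L\,d_T(s,t)\qquad\text{for all }s,t\in T.\]
For a map $T\to(\ws,\dgws p)$ we impose the same bound on $\dW p^Z(\mu_s,\mu_t)$. If the map is an isometric embedding and $L=1$, these inequalities are necessarily equalities. An \emph{$L$-dynamic correspondence} for a map $T\to\ms$ is a subset of $\prod_{t\in T}X_t$ whose projection to each $X_s\times X_t$ is a correspondence of distortion at most $2L\,d_T(s,t)$.

A \emph{median tree} is a metric space isometric to a subset of an $\R$-tree that contains the median (the branch point) of any three of its points. Examples are $\R$-trees, subsets of $\R$, and vertex sets of weighted trees. We call $T$ an \emph{$L$-tree retract} if there are a median tree $S$, an $L$-Lipschitz map $i:T\to S$ and a $1$-Lipschitz map $r:S\to T$ with $r\circ i=\mathrm{id}_T$.

\begin{restatable}{thm}{thmmain}\label{thm:main}
Let $T$ be a compact metric space, $L\ge 1$ and $p\in[1,\infty]$. The following are equivalent:
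\begin{enumerate}
\item every isometric embedding $T\to\ms$ has an $L$-realization;
\item every $1$-Lipschitz map $T\to\ms$ has an $L$-realization in a compact space;
\item every $1$-Lipschitz map $T\to\ms$ has an $L$-dynamic correspondence;
\item every $1$-Lipschitz map $T\to(\ws,\dgws p)$ has an $L$-realization;
\item $T$ is an $L$-tree retract.
\end{enumerate}
For $L=1$, these conditions hold if and only if $T$ is a median tree.
\end{restatable}

Theorems 1 and 4 of \cite{MW} follow by taking $T$ to be an interval. Assuming $T$ compact is natural, since a subset of $\ms$ that is realized in a compact space is totally bounded.

As a consequence, any $n\ge2$ compact spaces can be embedded together so that $\dH\le(n-1)\dgh$ for all pairs, and the factor $n-1$ is optimal (Corollary~\ref{coro:constants}). Conjectures 2 and 3 of \cite{MW} already fail for three explicit four-point spaces (Example~\ref{ex:triple}).

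\paragraph{Compact ambient spaces.} The ambient space in item 4 cannot always be compact, because the compact subsets of a compact space form a precompact subset of $\ms$. This is the only obstruction.

\begin{restatable}{thm}{thmcompact}\label{thm:compact}
Let $T$ be an $L$-tree retract, $p\in[1,\infty]$, and let $t\mapsto(X_t,\mu_t)$ be a $1$-Lipschitz map $T\to(\ws,\dgws p)$. It has an $L$-realization in a compact space if and only if $\{X_t:t\in T\}$ is precompact in $\ms$.
\end{restatable}

\paragraph{Gromov-Wasserstein geodesics.} For geodesics we obtain a complete answer. In particular, Conjecture 1 of \cite{MW} is true for $p>1$ and false for $p=1$.

\begin{restatable}{thm}{thmgeo}\label{thm:geo}
Let $p\in[1,\infty]$.
\begin{enumerate}
\item Every $\dgws p$ geodesic is realized by a Wasserstein geodesic over a Polish space. It is Wasserstein-realizable if and only if its underlying spaces form a precompact subset of $\ms$.
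\item If $p>1$, then every $\dgws p$ geodesic is Wasserstein-realizable and Hausdorff-bounded.
\item There is a $\dgws 1$ geodesic, consisting of finite spaces, that is not Wasserstein-realizable.
\end{enumerate}
\end{restatable}

\subsection{Organization of the paper}

Section~\ref{sec:background} fixes notation and reduces realization to finite subfamilies. Section~\ref{sec:covers} develops the obstruction to realization, which comes from finite branched covers of $T$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:families}, and Theorems~\ref{thm:compact} and~\ref{thm:geo} in Section~\ref{sec:compact}. Section~\ref{sec:discussion} lists what remains open.

\section{Background material}\label{sec:background}

\subsection{Trees}

An \emph{$\R$-tree} is a geodesic metric space in which any two points are joined by a unique arc. A \emph{median} of $x_1,x_2,x_3$ is a point $m$ with $d(x_j,m)+d(m,x_k)=d(x_j,x_k)$ whenever $j\ne k$. In an $\R$-tree every triple has exactly one median.

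\begin{theorem}[see {\cite[Chapter 3]{Eva}}]\label{thm:fourpoint}
A metric space embeds isometrically into an $\R$-tree if and only if all its points $x,y,z,w$ satisfy the four-point condition
\[d(x,y)+d(z,w)\le\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}.\]
\end{theorem}

Thus a metric space is a median tree if and only if it satisfies the four-point condition and every triple has a median.

\begin{lemma}\label{lm:finite-tree}
Every finite subset $A$ of a median tree $S$ lies in a subset $V\subseteq S$ that is isometric to the vertex set of a finite weighted tree with its path metric.
\end{lemma}
\begin{proof}
In the ambient $\R$-tree, the segments between points of $A$ form a finite tree with leaves in $A$. Each of its branch points is the median of three points of $A$, and so lies in $S$. Let $V$ consist of $A$ and these branch points.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{Gup}}]\label{thm:gupta}
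If $A$ is a set of vertices of a finite weighted tree with path metric $d$, then some weighted tree with vertex set $A$ has a path metric $d_A$ satisfying $d\le d_A\le 8d$ on $A$.
\end{theorem}

\subsection{Gromov-Hausdorff and Wasserstein distances}

A \emph{correspondence} between $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} is the supremum of $|d_X(x,x')-d_Y(y,y')|$ over $(x,y),(x',y')\in R$. The infimum of all distortions is $2\dgh(X,Y)$ \cite[Theorem 7.3.25]{BBI}. If $X,Y\subseteq Z$ are compact, then
\begin{equation}\label{eq:near}
\{(x,y)\in X\times Y:\ d_Z(x,y)\le\dH^Z(X,Y)\}
\end{equation}
is a correspondence of distortion at most $2\dH^Z(X,Y)$.

A set is \emph{$\eps$-separated} if its points are at mutual distances at least $\eps$. Let $\pack_\eps(X)$ be the largest size of an $\eps$-separated subset of $X$. By Gromov's criterion, a subset of $\ms$ is precompact if and only if $\diam$ and each $\pack_\eps$ are bounded on it; see \cite[Section 7.4]{BBI}. The next result is used only for the implication $1\Rightarrow2$ of Theorem~\ref{thm:main}.

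\begin{theorem}[{\cite[Theorem 1.1]{Fuk}}]\label{thm:fukano}
Every nonempty compact metric space embeds isometrically into $(\ms,\dgh)$.
\end{theorem}

For $(X,\mu),(Y,\nu)\in\ws$ embedded in $Z$, the distance $\dW p^Z(\mu,\nu)$ is the least $L^p$-norm of $d_Z$ with respect to a coupling of $\mu$ and $\nu$. Since the measures have full support, $\dH^Z(X,Y)\le\dW\infty^Z(\mu,\nu)$. Write $B_\eps(x)$ for a closed ball. If $x\in X$ and $d_Z(x,Y)\ge2\eps$, then all the mass in $B_\eps(x)$ must travel at least $\eps$, so
\begin{equation}\label{eq:ball}
\dW p^Z(\mu,\nu)\ge\dW1^Z(\mu,\nu)\ge\eps\,\mu(B_\eps(x)).
\end{equation}

\subsection{Admissible pseudo-metrics}

A \emph{family} over $T$ is a map from $T$ to $(\ms,\dgh)$ or to $(\ws,\dgws p)$, with chosen representatives $X_t$ or $(X_t,\mu_t)$. We call these the Hausdorff case and the Wasserstein case.

A pseudo-metric $d$ on $\bigsqcup_tX_t$ is \emph{admissible} if it restricts to the given metric on each $X_t$. Let $Z_d$ be the completion of its metric quotient. Let $\Delta_d(s,t)$ be the Hausdorff, respectively Wasserstein, distance in $Z_d$ between the members indexed by $s$ and $t$. An $L$-realization then amounts to an admissible $d$ with $\Delta_d\le L\,d_T$.

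The function $\Delta_d$ satisfies the triangle inequality. The number $\Delta_d(s,t)$ depends only on $d|_{X_s\times X_t}$. This dependence is monotone and $1$-Lipschitz for the uniform norm, and $\Delta_d(s,t)\ge\min_{X_s\times X_t}d$.

\begin{lemma}\label{lm:ambient}
Let $d$ be an $L$-realization of a family over $T$. In the Hausdorff case, $Z_d$ is compact if $T$ is compact. In the Wasserstein case, $Z_d$ is Polish if $T$ is separable.
\end{lemma}
\begin{proof}
In the first case, let $A$ be a finite $\eps$-net of $T$. Every point of $Z_d$ is within $L\eps$ of the compact set $\bigcup_{t\in A}X_t$, so $Z_d$ is totally bounded. In the second case, \eqref{eq:ball} shows that $d(x,X_{t_n})\to0$ whenever $x\in X_t$ and $t_n\to t$. Hence the union of the $X_t$ over a countable dense subset of $T$ is dense in $Z_d$.
\end{proof}

\begin{lemma}[Finite subfamilies suffice]\label{lm:finite}
Suppose that for every finite $A\subseteq T$ and every $L'>L$, the restriction of a family to $A$ has an $L'$-realization. Then the family has an $L$-realization $d$. If these finite realizations all satisfy $\pack_\eps\le N(\eps)$ for one function $N:(0,\infty)\to\mathbb N$, then $Z_d$ can be taken compact.
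\end{lemma}
\begin{proof}
Let $d_A$ be an $(L+1/|A|)$-realization over $A$. For $s,t\in A$, the restriction of $d_A$ to $X_s\times X_t$ is $1$-Lipschitz in each variable and is bounded by $\diam X_s+\diam X_t+(L+1)d_T(s,t)$. Take an ultrafilter on the nonempty finite subsets of $T$ that contains each set $\{A:t\in A\}$, and let $d$ be the pointwise limit of the $d_A$ along it. Then $d$ is admissible. By equicontinuity the convergence is uniform on each $X_s\times X_t$, so $\Delta_d\le L\,d_T$.

A finite set that is $\eps$-separated for $d$ is $\eps/2$-separated for some $d_A$. Under the last hypothesis it has at most $N(\eps/2)$ points, so $Z_d$ is totally bounded.
\end{proof}

\section{Metric covers}\label{sec:covers}

We show that a compact space which is not an $L$-tree retract has a finite branched cover with no $L$-Lipschitz section. We then encode such a cover in a family of finite metric spaces.

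\begin{definition}[Cover]
A \emph{cover} is a $1$-Lipschitz surjection $\pi:Y'\to Y$ of pseudo-metric spaces, with finite fibers, such that for all $x,y\in Y$ some bijection $\pi^{-1}(x)\to\pi^{-1}(y)$ moves every point by exactly $d_Y(x,y)$. A \emph{section} is a map $\tau:Y\to Y'$ with $\pi\circ\tau=\mathrm{id}_Y$.
\end{definition}

Distinct points of a fiber may be at distance zero, which allows branching. A composition of covers is a cover. If $Y$ is compact, then so is $Y'$. Indeed, if $\pi(y_n')\to y$, then the distance from $y_n'$ to the finite set $\pi^{-1}(y)$ tends to zero. We give the set $\prod_y\pi^{-1}(y)$ of all sections the product of the discrete topologies. It is a compact Hausdorff space.

\subsection{Unwrapping by covers}

The next construction is a metric version of the mod $2$ homology cover of a graph; see \cite{AGS} for towers of such covers. The passage to a tree in the limit is in the spirit of the covering $\R$-trees of Berestovskii and Plaut \cite{BP}. Here the covers must be finite, and the base need not be a length space.

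\begin{lemma}\label{lm:unwrap}
For every compact pseudo-metric space $(Y,d)$ and $\eps>0$ there is a cover $\pi:(Y',d')\to(Y,d)$ with the following properties, where we write $x=\pi(x')$ and so on.
\begin{enumerate}
\item For all $x_1',x_2',x_3'\in Y'$ there is $m\in Y$ with $d(x_j,m)+d(m,x_k)\le d'(x_j',x_k')+3\eps$ whenever $j\neq k$.
\item For all $x',y',z',w'\in Y'$,
\[d(x,y)+d(z,w)\le\max\{d'(x',z')+d'(y',w'),\,d'(x',w')+d'(y',z')\}+4\eps.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Partition $Y$ into finitely many \emph{cells} of diameter at most $\eps$, and let $[y]$ be the cell of $y$. Let $C$ be the $\F_2$-vector space of edge sets of the complete graph on the cells. Let $\langle x,y\rangle\in C$ be the edge joining $[x]$ and $[y]$, or $0$ if $[x]=[y]$.

A \emph{step} in $Y\times C$ goes from $(x,c)$ to $(y,c+\langle x,y\rangle)$ and has length $d(x,y)$. Steps are reversible. A \emph{chain} is a finite sequence of consecutive steps. Let $Y'$ be the set of pairs reachable by chains from one fixed pair, and let $d'$ be the infimum of the lengths of chains. The projection $\pi:Y'\to Y$ is $1$-Lipschitz by the triangle inequality. Single steps give the required bijections between fibers, so $\pi$ is a cover.

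\begin{claim}\label{clm:cell}
If three points of $Y'$ are joined pairwise by three chains, then some cell is visited by the projections of all three chains.
\end{claim}

Grant the claim, and choose all chains with length within $\eps$ of the infimum. For item 1, take $m$ in the common cell.

For item 2, choose chains joining $x'$ to $z'$, $z'$ to $y'$, $y'$ to $w'$ and $w'$ to $x'$. Apply the claim to the first, the second, and the concatenation of the last two. It follows that the first and third chains visit a common cell, or the second and fourth do. In the former case let $a$ and $b$ be the respective points visited in that cell. Then
\[d(x,y)+d(z,w)\le d(x,a)+d(b,y)+d(z,a)+d(b,w)+2\eps\le d'(x',z')+d'(y',w')+4\eps.\]
The latter case is symmetric.

\begin{proof}[Proof of Claim~\ref{clm:cell}]
Call the points $x_1',x_2',x_3'$, and let $\Gamma_j$ be the chain opposite $x_j'$. Let $c_j\in C$ be the sum of the elements $\langle x,y\rangle$ over the steps of $\Gamma_j$. It equals the sum of the second coordinates of the endpoints of $\Gamma_j$. Hence $c_1+c_2+c_3=0$, so every edge lies in none or in exactly two of the $c_j$.

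Put $b_1=c_2\cap c_3$, $b_2=c_1\cap c_3$ and $b_3=c_1\cap c_2$. Then $c_3=b_1+b_2$, and its mod $2$ boundary is $\partial c_3=[x_1]+[x_2]$. By symmetry, $\omega\coloneqq\partial b_j+[x_j]$ does not depend on $j$. It consists of an odd number of cells, so it contains a cell $Q$. Taking $j=1$, we see that $Q$ is $[x_1]$ or an endpoint of an edge of $b_1$. In either case $Q$ is visited by $\Gamma_2$ and $\Gamma_3$. Taking $j=2$ shows that it is also visited by $\Gamma_1$.
\end{proof}
\end{proof}

\begin{proposition}\label{prop:section-tree}
Let $T$ be a compact metric space. If every cover of $T$ has an $L$-Lipschitz section, then $T$ is an $L$-tree retract.
\end{proposition}
\begin{proof}
Put $Y_0=T$, and let $Y_{n+1}\to Y_n$ be given by Lemma~\ref{lm:unwrap} with $\eps=2^{-n}$. The $L$-Lipschitz sections of $Y_n\to T$ form a nonempty compact Hausdorff space, and projection maps those of $Y_{n+1}$ continuously to those of $Y_n$. The inverse limit of these spaces is nonempty. So there are $L$-Lipschitz sections $\tau_n:T\to Y_n$ compatible with the projections.

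Let $(\overline Y_n,d_n)$ be the metric quotient of $Y_n$. The inverse limit $\widehat Y$ of the $\overline Y_n$ is compact and metrizable in the product topology, and it projects onto each $\overline Y_n$. For $x=(x_n)$ and $y=(y_n)$ in $\widehat Y$, the sequence $d_n(x_n,y_n)$ is nondecreasing. Let $\widehat d(x,y)\in[0,\infty]$ be its limit.

The map $i=(\tau_n)_n:T\to\widehat Y$ is $L$-Lipschitz for $\widehat d$. Let $S$ be the set of points at finite $\widehat d$-distance from $i(T)$. Then $(S,\widehat d\,)$ is a metric space, the map $r(x)\coloneqq x_0$ is $1$-Lipschitz, and $r\circ i=\mathrm{id}_T$. Letting $n\to\infty$ in item 2 of Lemma~\ref{lm:unwrap} gives the four-point condition for $S$.

Now take three points of $S$. By item 1 of the lemma there is, for each $n$, a point $m^{n}\in\widehat Y$ such that each pair $x,y$ among the three satisfies
\[d_l(x_l,m^n_l)+d_l(m^n_l,y_l)\le\widehat d(x,y)+3\cdot2^{-n}\]
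for $l=n$, and hence for all $l\le n$. Let $m$ be a subsequential limit of $(m^n)$ in the product topology. Letting first $n$ and then $l$ tend to infinity gives $\widehat d(x,m)+\widehat d(m,y)\le\widehat d(x,y)$. Thus $m$ lies in $S$ and is a median, so $S$ is a median tree.
\end{proof}

\subsection{Cube spaces}

Iliadis, Ivanov and Tuzhilin \cite{IIT} showed that $\dgh$ is an $\ell^\infty$ distance between small perturbations of a generic finite metric space. We perturb a very symmetric space instead. Its symmetries will permute the sheets of a cover, and its homogeneity makes $\dgh$ and all $\dgws p$ behave alike.

Fix integers $q,k\ge1$ and a number $M>0$. Let $I=\{1,\dots,q\}\times\{1,\dots,k\}$, and let $P=\F_2^I$ with standard basis $(e_{a,j})$. Give each nonzero vector a color $\chi$: put $\chi(e_{a,j})=j$, put $\chi(e_{a,j}+e_{a,j'})=k+1$ for $j\ne j'$, and give all other nonzero vectors the color $k+2$. For $u\in[0,M/4]^I$ and distinct $x,y\in P$, set
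\[d_u(x,y)\coloneqq M\big(k+2+\chi(x+y)\big)+\begin{cases}2u_{a,j},&x+y=e_{a,j},\\0,&x+y\text{ is not a basis vector}.\end{cases}\]
These numbers lie in $[M(k+3),M(2k+4)]$, so they define a metric. Let $P_u$ be this space, with the uniform measure when a measure is needed. For a permutation $g$ of $\{1,\dots,q\}$, let $\Theta_g$ be the linear map $e_{a,j}\mapsto e_{g(a),j}$, and put
\[|u-v|_g\coloneqq\max_{a,j}|u_{a,j}-v_{g(a),j}|.\]

\begin{lemma}\label{lm:cube}
Let $u,v\in[0,M/4]^I$ and $p\in[1,\infty]$.
\begin{enumerate}
\item For every $g$, both $\dgh(P_u,P_v)$ and $\dgws p(P_u,P_v)$ are at most $|u-v|_g$.
\item A correspondence between $P_u$ and $P_v$ of distortion less than $M/2$ is the graph of an affine bijection with linear part $\Theta_g$ for some $g$. Its distortion is $2|u-v|_g$.
\item Suppose that $P_u$ and $P_v$ are embedded in $Z$ at Hausdorff or $\ell^p$-Wasserstein distance $\Delta<M/(4|P|)$. Then there is an affine bijection $\sigma:P_u\to P_v$ with linear part $\Theta_g$ such that $|u-v|_g\le\Delta$ and $d_Z(x,\sigma x)<M/4$ for all $x$.
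\end{enumerate}
\end{lemma}
\begin{proof}
An affine bijection with linear part $\Theta_g$ preserves the color of $x+y$, so its distortion is $2|u-v|_g$. Therefore the formula
\[d(x,y)=\min_{z\in P}\big(d_u(x,z)+|u-v|_g+d_v(\Theta_gz,y)\big),\qquad x\in P_u,\ y\in P_v,\]
defines an admissible pseudo-metric on $P_u\sqcup P_v$. It satisfies $d(x,\Theta_gx)=|u-v|_g$, which proves item 1.

Nonzero distances exceed $M$, and distances of different colors differ by at least $M/2$. So a correspondence as in item 2 is the graph of a color-preserving bijection. The pairs of color at most $k$ are the edges of the cube graph on $P$. Every automorphism of this graph is a permutation of coordinates followed by a translation. Preservation of the colors $1,\dots,k$ makes this permutation of the form $(a,j)\mapsto(g_j(a),j)$. Preservation of the color $k+1$ forces $g_1=\dots=g_k$. This proves item 2.

For item 3, there is a bijection $\sigma$ for which the mean of $h(x)\coloneqq d_Z(x,\sigma x)$ is at most $\Delta$. In the Hausdorff case this follows from \eqref{eq:near} and item 2. In the Wasserstein case it follows from $\dW1\le\dW p$ and Birkhoff's theorem that doubly stochastic matrices are convex combinations of permutation matrices. Thus $h\le|P|\Delta<M/4$, so $\sigma$ has distortion less than $M/2$ and item 2 applies. For all $x$ and $(a,j)$, the triangle inequality gives
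\[2|u_{a,j}-v_{g(a),j}|\le h(x)+h(x+e_{a,j}).\]
Averaging over $x$ yields $|u-v|_g\le\Delta$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $T$ be a compact metric space, and let $\pi:Y\to T$ be a cover with no $L$-Lipschitz section. Then there is a family of cube spaces over $T$ that is $1$-Lipschitz for $\dgh$ and for every $\dgws p$, has no $L$-realization for any of these distances, and has no $L$-dynamic correspondence. If $T$ is finite, the family can be chosen to be an isometric embedding for all these distances.
\end{proposition}
\begin{proof}
For $z\in Y$, consider the set of sections $\tau$ such that $t\mapsto d_Y(\tau(t),z)$ is $L$-Lipschitz. These sets are closed, and a section lying in all of them would be $L$-Lipschitz. By compactness, there are $z_1,\dots,z_k$ for which the corresponding sets have empty intersection. If $T$ is finite, let the $z_j$ be all the points of $Y$.

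All fibers have the same size $q$. List the fiber over $t$ as $y_1(t),\dots,y_q(t)$, in any order, and put $u(t)_{a,j}=d_Y(y_a(t),z_j)$. Take $M>4\diam Y+4|P|L\diam T$. By the definition of a cover, for all $s,t$ there is $g$ with $|u(s)-u(t)|_g\le d_T(s,t)$. So $t\mapsto P_{u(t)}$ is $1$-Lipschitz by item 1 of Lemma~\ref{lm:cube}.

Suppose that the family has an $L$-realization or an $L$-dynamic correspondence. Fix $o\in T$. We claim that there are affine bijections $\sigma_{st}:P_{u(s)}\to P_{u(t)}$, with linear parts $\Theta_{g_{st}}$, such that
\begin{equation}\label{eq:cocycle}
|u(s)-u(t)|_{g_{st}}\le L\,d_T(s,t)\qquad\text{and}\qquad\sigma_{st}\circ\sigma_{os}=\sigma_{ot}.
\end{equation}
Given a realization, use item 3 of the lemma. The points $\sigma_{st}\sigma_{os}x$ and $\sigma_{ot}x$ of $P_{u(t)}$ are then within $3M/4$ of each other, so they are equal. Given a dynamic correspondence, apply item 2 to its projections. The second identity then holds because each $x\in P_{u(o)}$ is the $o$-coordinate of one of its elements.

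By \eqref{eq:cocycle} we have $g_{st}g_{os}=g_{ot}$. Hence the section $\tau(t)\coloneqq y_{g_{ot}(1)}(t)$ satisfies
\[|d_Y(\tau(s),z_j)-d_Y(\tau(t),z_j)|\le L\,d_T(s,t)\qquad\text{for all }s,t,j.\]
This contradicts the choice of the $z_j$.

Finally, let $T$ be finite. The coordinate with $a=1$ and $z_j=y_1(s)$ shows that
\[|u(s)-u(t)|_g\ge d_Y(y_1(s),y_{g(1)}(t))\ge d_T(s,t)\]
for every $g$. By item 3, no embeddings bring $P_{u(s)}$ and $P_{u(t)}$ closer than $d_T(s,t)$.
\end{proof}

\section{Hausdorff and Wasserstein-realizable families}\label{sec:families}

\subsection{Families over trees}

For an interval, the idea of gluing finitely many spaces in succession and passing to a limit is due to \cite{MW}, as is the use of Lipschitz selections to build dynamic correspondences.

\begin{proposition}\label{prop:tree}
Every $1$-Lipschitz family over a median tree $S$ has a $1$-realization. In the Hausdorff case it also has a $1$-dynamic correspondence.
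\end{proposition}
\begin{proof}
By Lemmas~\ref{lm:finite-tree} and~\ref{lm:finite}, it suffices to find an $L'$-realization, for each $L'>1$, over the vertex set $V\subseteq S$ of a finite weighted tree. Add the vertices one at a time. Suppose that $d$ is defined over a subtree, and that a new vertex $t$ is adjacent to its vertex $s$. Choose an admissible $d'$ on $X_s\sqcup X_t$ with $\Delta_{d'}(s,t)\le L'd_S(s,t)$. For an old point $x$ and $y\in X_t$, put
\[d(x,y)=\min_{z\in X_s}\big(d(x,z)+d'(z,y)\big).\]
This gives a pseudo-metric extending both $d$ and $d'$. In the end $\Delta_d\le L'd_S$ on all edges, and hence on all pairs by the triangle inequality.

In the Hausdorff case, take a $1$-realization $Z$. Let $\mathfrak R$ be the set of $1$-Lipschitz maps $\zeta:S\to Z$ with $\zeta(s)\in X_s$ for all $s$. Fix $o\in S$ and $x\in X_o$. On any finite weighted tree $V\ni o$ as above, we can define such a map with $\zeta(o)=x$ by moving away from $o$ and choosing a nearest point across each edge. Compactness of $\prod_sX_s$ then yields $\zeta\in\mathfrak R$ with $\zeta(o)=x$. So the projection of $\mathfrak R$ to $X_s\times X_t$ is a correspondence. Its distortion is at most $2d_S(s,t)$ by the triangle inequality.
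\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.} Proposition~\ref{prop:tree} supplies the realizations, and Section~\ref{sec:covers} supplies the converse.

\thmmain*

\begin{proof}
Assume item 5, and let $F$ be a $1$-Lipschitz family over $T$. Apply Proposition~\ref{prop:tree} to $F\circ r$, and restrict along $i$. Since $F\circ r\circ i=F$ and $i$ is $L$-Lipschitz, this gives items 3 and 4. With Lemma~\ref{lm:ambient} it also gives item 2.

Conversely, by Proposition~\ref{prop:obstruction}, each of items 2, 3 and 4 implies that every cover of $T$ has an $L$-Lipschitz section. Proposition~\ref{prop:section-tree} then gives item 5.

Item 2 contains item 1. Now assume item 1, and let $F:T\to\ms$ be $1$-Lipschitz. Take an isometric embedding $E:T\to\ms$ from Theorem~\ref{thm:fukano}. Choose $R$ larger than $2L\diam T$ and than the diameters of all $E(t)$ and $F(t)$. Let
\[H(t)\coloneqq E(t)\sqcup F(t)\sqcup\{*\},\]
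where points in different parts are at distance $2R$, $3R$ or $4R$, with one value for each pair of parts.

A correspondence between $H(s)$ and $H(t)$ of distortion less than $R$ matches pairs lying in one part with pairs lying in one part. It therefore permutes the parts. It also preserves the three values above, so the permutation is trivial. Conversely, a union of correspondences between the respective parts has the largest of their distortions. Hence $\dgh(H(s),H(t))=d_T(s,t)$, and $H$ has an $L$-realization. In it, the correspondence \eqref{eq:near} has distortion less than $R$, so it respects the parts. Thus the realization restricts to an $L$-realization of $F$, and Lemma~\ref{lm:ambient} gives item 2.

Finally, let $L=1$. A median tree is trivially a $1$-tree retract. Conversely, if $i$ and $r$ are both $1$-Lipschitz, then $i$ is an isometric embedding, so $T$ satisfies the four-point condition. Moreover, $r$ sends the median of $i(x),i(y),i(z)$ to a median of $x,y,z$.
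\end{proof}

\subsection{Consequences of Theorem~\ref{thm:main}}

Let $\Lambda(T)\in[1,\infty]$ be the infimum of the $L$ for which the conditions of Theorem~\ref{thm:main} hold. Let $c(T)\in[1,\infty]$ be the infimum of the bi-Lipschitz distortions of embeddings of $T$ into $\R$-trees.

\begin{coro}\label{coro:constants}
\begin{enumerate}
\item Every compact metric space $T$ satisfies $c(T)\le\Lambda(T)\le8c(T)$.
\item Any $n\ge2$ compact metric spaces embed into one compact space in which $\dH\le(n-1)\dgh$ for all pairs. No smaller factor works for all $n$-tuples. The same holds for $\dW p$ and $\dgws p$, for every $p\in[1,\infty]$.
\end{enumerate}
\end{coro}
\begin{proof}
In an $L$-tree retract, the map $i$ is an embedding of distortion at most $L$. So $c(T)\le\Lambda(T)$. If $c>c(T)$, then by Theorem~\ref{thm:gupta} each finite $A\subseteq T$ is the vertex set of a weighted tree with $d_T\le d_A\le8c\,d_T$. Proposition~\ref{prop:tree} and Lemma~\ref{lm:finite} give $\Lambda(T)\le8c$.

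If $T$ has at most $n$ points, take a minimum spanning tree. Its path from $s$ to $t$ has at most $n-1$ edges. Each has length at most $d_T(s,t)$, since otherwise exchanging it for the edge $st$ would shorten the tree. So $T$ is an $(n-1)$-tree retract.

Sharpness is trivial for $n=2$. For $n\ge3$, consider the cover $\mathbb Z/2n\to\mathbb Z/n$ of cycles with unit edges. The longer cycle contains no $n$-cycle. Hence every section sends some adjacent pair to a nonadjacent pair, which must be at distance $n-1$. Now apply Proposition~\ref{prop:obstruction} with any $L<n-1$.
\end{proof}

For three spaces the obstruction can be checked by hand.

\begin{example}[Counterexample to Conjectures 2 and 3 of \cite{MW}]\label{ex:triple}
For $u\in[-3,3]^2$, define a metric on $\{a,a',b,c\}$ by
\begin{align*}
d(a,a')&=50,& d(a,b)&=60+u_1,& d(a,c)&=80+u_2,\\
d(b,c)&=90,& d(a',b)&=60-u_1,& d(a',c)&=80-u_2.
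\end{align*}
Between the spaces with parameters $u$ and $v$, only two correspondences can have distortion less than $7$. One is the identity, with distortion $\|u-v\|_\infty$. The other is the swap $a\leftrightarrow a'$, with distortion $\|u+v\|_\infty$.

Let $X_1,X_2,X_3$ have parameters $(-1,1)$, $(1,3)$, $(3,1)$. For the pairs $(X_1,X_2)$ and $(X_2,X_3)$, the identity has distortion $2$ and the swap has distortion $4$. For $(X_1,X_3)$ these values are exchanged. So all three Gromov-Hausdorff distances equal $1$, and the optimal correspondences are unique.

Suppose that a subset of $X_1\times X_2\times X_3$ has three optimal projections. The two identities force it to contain $(a,a,a)$, and the swap forbids this. This refutes Conjecture 3.

Suppose that the three Hausdorff distances in some ambient space are less than $2$. By \eqref{eq:near}, consecutive points in the list $a\in X_1$, $a\in X_2$, $a\in X_3$, $a'\in X_1$ are then at distance less than $2$. This gives $50<6$, which refutes Conjecture 2.
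\end{example}

\section{Realizations in compact spaces}\label{sec:compact}

\subsection{Shrinking an ambient space}

In the Wasserstein case, regions of small mass can make the space built in Proposition~\ref{prop:tree} noncompact. We repair this by decreasing distances between different members of the family.

Let $V$ be the vertex set of a finite tree, let $(X_v)_{v\in V}$ be compact metric spaces, and let $d$ be admissible on $\Omega=\bigsqcup_vX_v$. We call the $X_v$ \emph{layers}. Define a pseudo-metric $\ell(x,y)$ on $\Omega$ as the infimum of the $d$-lengths of finite sequences from $x$ to $y$ whose consecutive terms lie in equal or adjacent layers. Then $\ell=d$ on pairs in equal or adjacent layers.

A \emph{track} from $u$ to $v$ is a choice of one point in each layer along the path from $u$ to $v$ in the tree. Its length is the sum of the consecutive distances. For $x,y$ in different layers, $\ell(x,y)$ is the least length of a track with endpoints $x,y$. Indeed, any sequence as above contains such a track as a subsequence, and a shortest track exists by compactness.

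Fix $D,\eps>0$. A map $c$ from vertices to $\Omega$ \emph{serves} a track from $u$ to $v$ if $c(u)=c(v)$ and this point is within $\ell$-distance $3\eps$ of a point of the track. The next two lemmas adapt ideas from graph algorithms: ball growing in graphs of bounded treewidth \cite{FFI}, and the metric coloring numbers of \cite{BoP}. Packing numbers take the place of the width. The essential point is that the bounds do not depend on the tree.

\begin{lemma}\label{lm:hubs}
Put $m=\lceil D/\eps\rceil+2$, $K_0=0$ and $K_k=m(k+K_{k-1})$. Let $U\subseteq V$ be a subtree, and for $v\in U$ let $A_v\subseteq X_v$ be a possibly empty set with $\pack_\eps(A_v)\le k$. Then there is a list of $K_k$ maps $U\to\Omega$ such that every track through the sets $A_v$ of length at most $D$ is served by one of them.
\end{lemma}
\begin{proof}
We use induction on $k$. All tracks below run through the sets $A_v$. If $k=0$ there are none. For $k\ge1$ we may assume that every $A_v$ is nonempty: treat each component of $\{v:A_v\ne\emptyset\}$ separately, and define the maps arbitrarily elsewhere.

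Root $U$, and partition it from the root down into subtrees called \emph{blocks}, as follows. Let $b$ be a highest vertex not yet assigned. The block with \emph{top} $b$ consists of $b$ and all descendants $v$ of $b$ that are reached from $b$ by a track of length less than $\eps$. For each $v$ in the block, let $e_v\in A_v$ be the endpoint of one such track; for $v=b$, any point of $A_b$ will do. The blocks form a rooted tree. By construction, a track from the top of a block to the top of a child block has length at least $\eps$.

\emph{Tracks inside a block.} Let $B$ be a block with top $b$. For $v\in B$, the set $A_v'=\{x\in A_v:d(x,e_v)\ge\eps\}$ satisfies $\pack_\eps(A_v')\le k-1$. Induction gives $K_{k-1}$ maps on $B$ for these sets. Add $k$ constant maps whose values list a maximal $\eps$-separated subset of $A_b$, with repetitions if needed. Call the resulting maps $c^B_\kappa$, for $1\le\kappa\le k+K_{k-1}$.

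They serve every track inside $B$ of length at most $D$. If the track stays in the sets $A_v'$, this is the inductive hypothesis. Otherwise it passes within $\eps$ of some $e_v$, hence within $2\eps$ of $A_b$, and hence within $3\eps$ of one of the constants.

\emph{General tracks.} Let $u\in U$ and let $a$ be a residue modulo $m$. Among the blocks of depth congruent to $a$ that meet the path from the root to $u$, let $B$ be the deepest. Let $u_B$ be the last vertex of this path in $B$, and set $c_{a,\kappa}(u)=c^B_\kappa(u_B)$. If there is no such block, choose the value arbitrarily. This defines $K_k$ maps.

Consider a track from $u$ to $v$ of length at most $D$, and let $B$ be the block containing its highest vertex. If the block of $u$ lies $j$ levels below $B$, then the track passes through the tops of $j$ successive blocks. Hence $(j-1)\eps\le D$, and $j<m$. The same holds for $v$. So, for the residue $a$ of the depth of $B$, we have $c_{a,\kappa}(u)=c^B_\kappa(u_B)$ and $c_{a,\kappa}(v)=c^B_\kappa(v_B)$ for all $\kappa$. The part of the track inside $B$ runs from $u_B$ to $v_B$ and is served by some $c^B_\kappa$. Then $c_{a,\kappa}$ serves the whole track.
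\end{proof}

\begin{lemma}\label{lm:functions}
Suppose that $\diam X_v\le D$ and $\pack_\eps(X_v)\le k$ for all $v$. Then there are at most $(D/\eps+5)^{K_k}$ functions $f:\Omega\to[0,D]$, each $1$-Lipschitz for $\ell$, such that any $y,z$ in a common layer satisfy $|f(y)-f(z)|\ge d(y,z)-7\eps$ for one of them.
\end{lemma}
\begin{proof}
Take the maps $c_1,\dots,c_{K_k}$ of Lemma~\ref{lm:hubs} for $A_v=X_v$. Define the \emph{type} of $z\in X_v$ to be the list of integers
\[\Big\lfloor\eps^{-1}\min\{\ell(z,c_\kappa(v)),\,D+4\eps\}\Big\rfloor,\qquad1\le\kappa\le K_k.\]
There are at most $(D/\eps+5)^{K_k}$ types. For each type $\theta$ that occurs, let $\Omega_\theta$ be the set of points of that type, and put $f_\theta=\min\{D,\ell(\cdot,\Omega_\theta)\}$.

Let $y,z\in X_v$ and let $\theta$ be the type of $z$, so that $f_\theta(z)=0$. Since $d(y,z)\le D$, it suffices to show that $d(y,z)\le\ell(y,z')+7\eps$ for every $z'\in\Omega_\theta$ with $\ell(y,z')<D$.

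Let $z'\in X_{v'}$. Take a shortest track from $y$ to $z'$ if $v\ne v'$, and the one-point track $y$ if $v=v'$. Some $c_\kappa$ serves it. The point $c=c_\kappa(v)=c_\kappa(v')$ then satisfies
\[\ell(y,c)+\ell(c,z')\le\ell(y,z')+6\eps\qquad\text{and}\qquad\ell(c,z')\le D+3\eps.\]
As $z$ and $z'$ have the same type, the second inequality gives $\ell(c,z)\le\ell(c,z')+\eps$. Therefore
\[d(y,z)=\ell(y,z)\le\ell(y,c)+\ell(c,z)\le\ell(y,z')+7\eps.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:shrink}
For every precompact $\mathcal K\subseteq\ms$ there is a function $N:(0,\infty)\to\mathbb N$ with the following property. For any $V$, $(X_v)$ and $d$ as above with all $X_v\in\mathcal K$, there is an admissible $d'$ such that $d'\le d$ between adjacent layers and $\pack_\eps(\Omega,d')\le N(\eps)$ for all $\eps>0$.
\end{proposition}
\begin{proof}
Let $D>0$ bound the diameters in $\mathcal K$. Let $\mathcal F_n$ be the set of all functions given by Lemma~\ref{lm:functions} for $\eps=2^{-1},\dots,2^{-n}$. Its size is bounded in terms of $n$ and $\mathcal K$. Put
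\[h_n(x,y)=\max_{f\in\mathcal F_n}|f(x)-f(y)|,\qquad d'(x,y)=\inf_{n\ge1}\big(h_n(x,y)+7\cdot2^{-n}\big).\]
The $h_n$ form a nondecreasing sequence of pseudo-metrics. So $h_n(x,y)+h_{n'}(y,z)\ge h_{\min(n,n')}(x,z)$, which implies the triangle inequality for $d'$.

Since $h_n\le\ell$, we have $d'\le\ell$. Thus $d'\le d$ on pairs in equal or adjacent layers. Within a layer, Lemma~\ref{lm:functions} gives $d'\ge d$. Hence $d'$ is admissible.

Finally, partition $\Omega$ according to the values $\lfloor2^nf\rfloor$ for $f\in\mathcal F_n$. Each piece has $d'$-diameter at most $8\cdot2^{-n}$, and the number of pieces is bounded in terms of $n$ and $\mathcal K$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:compact}.} We shrink the realizations over finite trees and then pass to the limit.

\thmcompact*

\begin{proof}
Necessity follows from Gromov's criterion. For sufficiency, call the family $F$, let $\mathcal K=\{X_t:t\in T\}$, and take $S,i,r$ as in the definition of an $L$-tree retract. By Proposition~\ref{prop:tree}, $F\circ r$ has a $1$-realization $d$.

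Let $V\subseteq S$ be the vertex set of a finite weighted tree, and apply Proposition~\ref{prop:shrink} to the restriction of $d$. On each edge we have $\Delta_{d'}\le\Delta_d\le d_S$. So $d'$ is a $1$-realization over $V$, and its packing numbers are bounded independently of $V$. By Lemmas~\ref{lm:finite-tree} and~\ref{lm:finite}, $F\circ r$ has a $1$-realization in a compact space. Restrict it along $i$.
\end{proof}

\subsection{Gromov-Wasserstein geodesics}

\paragraph{Proof of Theorem~\ref{thm:geo}.} For $p>1$ we use the equality case of Minkowski's inequality, as in the theory of displacement interpolation \cite[Chapter 7]{Vil} and in \cite[Section 3]{Stu12}. For $p=1$ we send ever smaller amounts of mass through ever larger sets.

\thmgeo*

\begin{proof}
Let $\gamma(t)=(X_t,\mu_t)$, $t\in[0,1]$, be a geodesic of length $\rho$. We may assume $\rho>0$. Then $\gamma$ is an isometric embedding of the median tree $([0,1],\rho|s-t|)$. So item 1 follows from Proposition~\ref{prop:tree}, Lemma~\ref{lm:ambient} and Theorem~\ref{thm:compact}.

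\emph{Item 2.} Take a Polish realization $Z$, so that $\dW p^Z(\mu_s,\mu_t)=\rho|s-t|$. Let $R=\max_{X_0\times X_1}d_Z$; note that $R\ge\rho$. We claim that
\begin{equation}\label{eq:infty}
\dH^Z(X_s,X_t)\le\dW\infty^Z(\mu_s,\mu_t)\le R|s-t|.
\end{equation}
This is immediate for $p=\infty$. For $1<p<\infty$ and $s<t$, glue optimal couplings to obtain random points $\xi_0,\xi_s,\xi_t,\xi_1$ with laws $\mu_0,\mu_s,\mu_t,\mu_1$. The consecutive distances $A,B,C$ between them have $L^p$-norms $s\rho$, $(t-s)\rho$ and $(1-t)\rho$. Hence
\[\rho\le\|d_Z(\xi_0,\xi_1)\|_p\le\|A+B+C\|_p\le\|A\|_p+\|B\|_p+\|C\|_p=\rho.\]
Equality in the second step gives $A+B+C=d_Z(\xi_0,\xi_1)\le R$ almost surely. Since $p>1$, equality in the third step gives $B=(t-s)(A+B+C)$ almost surely. This proves \eqref{eq:infty}. By the Hausdorff case of Lemma~\ref{lm:ambient}, the closure of $\bigcup_tX_t$ in $Z$ is compact. So $\gamma$ is Wasserstein-realizable.

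Next, fix $\eps>0$. By \eqref{eq:infty} there is a finite $J\subseteq[0,1]$ such that every $t$ has some $s\in J$ with $\dW\infty^Z(\mu_s,\mu_t)<\eps/3$. Given $x\in X_t$, choose $y\in X_s$ with $d_Z(x,y)\le\eps/3$. Then $\mu_t(B_\eps(x))\ge\mu_s(B_{\eps/3}(y))$. By compactness and full support, the right side has a positive lower bound over all $s\in J$ and $y\in X_s$. Hence
\[m(\eps)\coloneqq\inf\{\mu_t(B_\eps(x)):t\in[0,1],\ x\in X_t\}>0.\]
This number does not depend on any embedding.

For $\lambda\ge0$, let $f(\lambda)=\lambda+\sup\dH^{Z'}(X_s,X_t)$. The supremum is over all $s,t$ and all isometric embeddings into spaces $Z'$ with $\dW p^{Z'}(\mu_s,\mu_t)\le\lambda$. The function $f$ is increasing. It is finite because $\dH^{Z'}\le\dW p^{Z'}+\sup_t\diam X_t$. By \eqref{eq:ball}, $f(\lambda)\le\lambda+2\eps$ whenever $\lambda<\eps\,m(\eps)$. So $f$ vanishes and is continuous at $0$, and $\gamma$ is Hausdorff-bounded.

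\emph{Item 3.} Let $Z=\{a,b,c_1,c_2,\dots\}$, where $d(a,c_j)=d(b,c_j)=1$ and all other nonzero distances equal $2$. Let $\nu_n$ be the uniform probability measure on $\{c_1,\dots,c_n\}$. Put $t_n=1-2^{-n}$ for $n\ge0$, and let $s_n$ be the midpoint of $[t_{n-1},t_n]$ for $n\geq 1$. Define
\begin{align*}
\mu_t&=\big(1-\tfrac t2\big)\delta_a+\tfrac t2\,\delta_b\qquad\text{for }t\in\{t_0,t_1,\dots\}\cup\{1\},\\
\mu_{s_n}&=\big(1-\tfrac{t_n}2\big)\delta_a+2^{-n-1}\nu_n+\tfrac{t_{n-1}}2\,\delta_b,
\end{align*}
and interpolate linearly in between.

Each of the intervals $[t_{n-1},s_n]$ and $[s_n,t_n]$ has length $2^{-n-1}$. During it, mass $2^{-n-1}$ is transferred at a constant rate across distance $1$. Also $\dW1^Z(\mu_{t_n},\mu_1)=1-t_n$. So $t\mapsto\mu_t$ is $1$-Lipschitz for $\dW1^Z$, and $\gamma(t)\coloneqq(\operatorname{supp}\mu_t,\mu_t)$ is $1$-Lipschitz for $\dgws1$.

The space $\gamma(0)$ is a single point $x$. In any ambient space, its Wasserstein distance to $\gamma(1)$ is $\frac12(d(x,a)+d(x,b))\ge1$. Hence $\gamma$ is a geodesic of length $1$, and all its members are finite. However, $\gamma(s_n)$ contains $n$ points at mutual distance $2$. No compact space contains copies of all these spaces.
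\end{proof}

\section{Discussion}\label{sec:discussion}

The realization theorem of \cite{MW} holds because an interval is a median tree, and Theorem~\ref{thm:main} shows that it holds for no compact parameter spaces other than median trees. With measures, compactness of the ambient space is a separate issue, which Theorem~\ref{thm:compact} resolves.

\subsection*{Some open problems}

\paragraph{Isometric copies in $\ws$.} For finite $T$, Proposition~\ref{prop:obstruction} shows that item 4 of Theorem~\ref{thm:main} may be restricted to isometric embeddings. We have not proved this for infinite $T$. Does every compact metric space embed isometrically into $(\ws,\dgws p)$ for $p<\infty$?

\paragraph{Continuous families.} Our results concern Lipschitz bounds. For which compact $T$ can every continuous map $T\to\ms$ be realized by subsets of one compact space that vary continuously in the Hausdorff distance?

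\end{document}
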